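# A short proof of the asymptotic expansion for weakly interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boßmann, Petrat and Seiringer expanded the low-lying spectral projections of a trapped mean-field Bose gas to all orders in $N^{-1/2}$. We give a short proof of their theorem, with the same coefficients and the same order of error. It covers degenerate levels, the Coulomb interaction and unbounded observables. The proof uses only textbook operator theory. It needs no earlier result on Bogoliubov theory, no Bogoliubov transformation, and no higher-moment bounds for the exact eigenstates. It also shows that the condensation hypothesis of the original theorem holds automatically.

## 1. Introduction

**Known results.** Seiringer [S], Grech–Seiringer [GS] and Lewin–Nam–Serfaty–Solovej [LNSS] proved that the low-lying excitation spectrum of a mean-field Bose gas converges to that of the Bogoliubov Hamiltonian. For the ground state on the torus, Pizzo [P] constructed an expansion by multiscale Feshbach maps, and Nam–Napiórkowski [NN] obtained the first correction by a cubic transformation.

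The general all-order expansion is Theorem 1 of Boßmann, Petrat and Seiringer [BPS]. Their proof, reviewed in [B, BLMP], is the only complete one we know. It uses:

- the convergence theorems of [LNSS] for eigenvalues and eigenvectors;
- the diagonalization of the Bogoliubov Hamiltonian, with moment estimates for the diagonalizing map;
- exact remainder formulas for the Riesz projection;
- two bootstrap arguments, which control all moments of the excitation number and the quartic interaction in the exact eigenstates;
- a combinatorial norm estimate for symmetrized observables.

Mitrouskas and Pickl [MP] later strengthened the ground-state moment bounds for bounded and Coulomb interactions. Brooks and Mitrouskas [BM, Remark 1.8] observed that their method of approximate eigenstates for the polaron also applies to the Bose gas, where it would avoid estimates on exact eigenstates. They do not carry this out, and the method needs a separate a priori localization of the spectrum.

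**What is new.** We prove the full theorem without any of the five ingredients above. Three elementary lemmas give both the localization of the spectrum and the expansion. The result is also stronger in two ways.

1. Assumption 3 of [BPS], a condensation inequality with error $O(N^{1/3})$, is removed. It was left open there whether it follows from the other two assumptions. Lemma 1 proves it with error $O(1)$.
2. The expansion holds in an energy-weighted trace norm, so observables need only be form bounded.

Section 5 also recovers the energy and eigenfunction expansions, Theorems 2 and 3 of [BPS]. We do not track how the constants grow with the order.

**Sources of the ideas.** We expand the resolvent only on fixed, regular vectors and then recover the projection from a Gram matrix. This is classical asymptotic perturbation theory [K, Ch. VIII; HP], in the spirit of the remark in [BM]. Lemma 1 uses Onsager's inequality as in [S, GS], after a splitting of the potential similar to one used for the Coulomb potential in [MP]. Lemma 3 uses the conjugation idea of Combes and Thomas [CT]. The excitation map is from [LNSS]. The form (4) of the Hamiltonian and the centering of observables are from [BPS], and we rederive both.

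## 2. Setting and statement

Let $N\ge2$, $\varepsilon=(N-1)^{-1/2}$ and $T=-\Delta+V$. On $L^2_{\rm sym}(\mathbb R^{dN})$ consider
$$H_N=\sum_{j=1}^N T_j+\varepsilon^2\sum_{i<j}v(x_i-x_j).$$
We make the first two assumptions of [BPS].

- **(A1)** $V\ge0$ is measurable and locally bounded, and $V(x)\to\infty$ as $|x|\to\infty$.
- **(A2)** $v$ is real and even, $v^2\le C(1-\Delta)$, and $\hat v\ge0$.

Constants $C$ never depend on $N$. By translation invariance,
$$\|v(\cdot-y)f\|\le C\|f\|_{H^1}\qquad\text{for all }y.\tag{1}$$
Thus $v$ is uniformly locally square integrable, and $H_N$ is self-adjoint on $D(\sum T_j)$ by the Kato–Rellich theorem.

### The condensate

Let $e_{\rm H}$ be the infimum of $\langle f,Tf\rangle+\frac12\langle f,(v*|f|^2)f\rangle$ over $\|f\|=1$. By (1), the second term is $O(\|f\|_{H^1})$ and is $L^2$-continuous on $H^1$-bounded sets. Since $T$ has compact resolvent [RS, Thm. XIII.67], there is a minimizer $\varphi\ge0$. It solves
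$$h\varphi=0,\qquad h=T+v*\varphi^2-\langle\varphi,(T+v*\varphi^2)\varphi\rangle,$$
and $h-T$ is a bounded function. The ground state of $h$ is simple and strictly positive [RS, Thm. XIII.47]. It cannot be orthogonal to $\varphi$, so it equals $\varphi$. With $p=|\varphi\rangle\langle\varphi|$ and $q=1-p$, we get
$$h\ge gq\quad\text{for some }g>0,\qquad 1-\Delta\le 1+T\le C(1+h).\tag{2}$$

### The excitation Hamiltonian

Let $\varphi_0=\varphi,\varphi_1,\dots$ be an orthonormal eigenbasis of $h$, with annihilation operators $a_0,a_1,\dots$. Let $\mathcal F$ be the bosonic Fock space over $\{\varphi\}^\perp$, with number operator $\mathcal N$. In occupation numbers, the excitation map is
$$U_N|n_0,n_1,n_2,\dots\rangle=|n_1,n_2,\dots\rangle.$$
It is an isometry onto the subspace $\{\mathcal N\le N\}$ of $\mathcal F$. Put
$$\mathbb K_0=\mathrm d\Gamma(h),\qquad \Lambda=1+\mathbb K_0.$$
Then $\mathbb K_0\ge g\mathcal N$. Since $h$ has compact resolvent, it follows that $\Lambda^{-1}$ is compact.

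Direct substitution gives
$$H_N-Ne_{\rm H}=\sum_jh_j+\varepsilon^2\sum_{i<j}W(x_i,x_j),$$
where
$$W(x,y)=v(x-y)-(v*\varphi^2)(x)-(v*\varphi^2)(y)+\langle\varphi,(v*\varphi^2)\varphi\rangle.\tag{3}$$
Since $\int W(x,y)\varphi(y)^2dy=0$, the element $W_{ijkl}=\langle\varphi_i\otimes\varphi_j,W\varphi_k\otimes\varphi_l\rangle$ vanishes if $i=k=0$ or $j=l=0$. Sorting $\frac12\sum W_{ijkl}a_i^*a_j^*a_ka_l$ by its zero indices therefore gives
$$\sum_{i<j}W(x_i,x_j)=\mathbb K_1a_0^*a_0+(\mathbb K_2a_0^2+\mathbb K_3a_0+\text{h.c.})+\mathbb K_4.$$
Here, with all summation indices at least $1$,
$$\begin{aligned}
\mathbb K_1&=\sum W_{i00l}\,a_i^*a_l,&\qquad \mathbb K_2&=\tfrac12\sum W_{ij00}\,a_i^*a_j^*,\\
\mathbb K_3&=\sum W_{ij0l}\,a_i^*a_j^*a_l,& \mathbb K_4&=\tfrac12\sum W_{ijkl}\,a_i^*a_j^*a_ka_l.
\end{aligned}$$
As $n_0=N-\mathcal N$, the operator $U_N(H_N-Ne_{\rm H})U_N^*$ is given on $\{\mathcal N\le N\}$ by
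$$\mathbb H=\mathbb K_0+\mathbb K_1b+\Big(\mathbb K_2\sqrt{b(b-\varepsilon^2)}+\varepsilon\,\mathbb K_3\sqrt b+\text{h.c.}\Big)+\varepsilon^2\mathbb K_4,\tag{4}$$
where $b=1-\varepsilon^2(\mathcal N-1)$. All scalar factors in (4) lie in $[0,2]$. On $\{\mathcal N>N\}$ we set $\mathbb H=\mathbb K_0$.

Let $\mathbb H_j$ be the coefficient of $\varepsilon^j$ in the Taylor series of (4), taken on each sector of fixed particle number. These are the operators $\mathbb H_j$ of [BPS]. In particular,
$$\mathbb H_0=\mathbb K_0+\mathbb K_1+\mathbb K_2+\mathbb K_2^*$$
is the Bogoliubov Hamiltonian. We use its Friedrichs extension, and show in Section 3 that it has compact resolvent.

### The theorem

Fix an eigenvalue $E$ of $\mathbb H_0$, with multiplicity $\delta$ and eigenprojection $\mathbb P_0$. Let $2\rho$ be its distance from the rest of the spectrum. Let $P_N$ be the spectral projection of $H_N-Ne_{\rm H}$ for $(E-\rho,E+\rho)$, and put $\mathbb P=U_NP_NU_N^*$. Define
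$$\mathbb O_0=-\mathbb P_0,\qquad \mathbb O_k=\frac{1-\mathbb P_0}{(E-\mathbb H_0)^k}\quad(k\ge1),$$
and, for $\ell\ge1$,
$$\mathbb P_\ell=-\sum_{\nu=1}^{\ell}\ \sum_{\substack{\mathbf j\in\mathbb N^\nu\\|\mathbf j|=\ell}}\ \sum_{\substack{\mathbf k\in\mathbb N_0^{\nu+1}\\|\mathbf k|=\nu}}\mathbb O_{k_1}\mathbb H_{j_1}\mathbb O_{k_2}\cdots\mathbb H_{j_\nu}\mathbb O_{k_{\nu+1}}.\tag{5}$$
Here $\mathbb N=\{1,2,\dots\}$, and $|\cdot|$ denotes the sum of the entries. Section 3 shows that each $\mathbb P_\ell$ is a well-defined operator of finite rank.

For a finite sum $X$ of operators $|u\rangle\langle u'|$ with $u,u'\in D(\Lambda^{1/2})$, put
$$\|X\|_\Lambda=\operatorname{Tr}|\Lambda^{1/2}X\Lambda^{1/2}|.$$
Traces against a symmetric form $B$ are defined by $\operatorname{Tr}B|u\rangle\langle u'|=\langle u',Bu\rangle$. Thus $\pm B\le C\Lambda$ implies $|\operatorname{Tr}BX|\le C\|X\|_\Lambda$.

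**Theorem.** *Assume (A1) and (A2), and let $M\in\mathbb N_0$.*

**(a)** *For each $j$, the $j$-th eigenvalue of $H_N-Ne_{\rm H}$, counted with multiplicity, converges to that of $\mathbb H_0$. Hence, for large $N$, the projection $P_N$ has rank $\delta$ and corresponds to exactly those eigenvalues that tend to $E$.*

**(b)** *For large $N$,*
$$\Big\|\mathbb P-\sum_{\ell=0}^M\varepsilon^\ell\mathbb P_\ell\Big\|_\Lambda\le C\varepsilon^{M+1}.$$

**(c)** *Let $A$ be a symmetric form on $L^2(\mathbb R^{dm})$ with $\pm A\le C\sum_{j=1}^m(T_j+1)$. Put*
$$\mathcal A_N=\binom Nm^{-1}\sum_{j_1<\dots<j_m}A_{j_1\dots j_m},\qquad\mathbb A_N=U_N\mathcal A_NU_N^*.$$
*Then, for large $N$,*
$$\Big|\operatorname{Tr}\mathcal A_NP_N-\sum_{\ell=0}^M\varepsilon^\ell\operatorname{Tr}\mathbb A_N\mathbb P_\ell\Big|\le C\varepsilon^{M+2}.$$

Part (c) contains [BPS, Theorem 1], where $\lambda_N=\varepsilon^2$. There $A$ is self-adjoint and satisfies $\|A\psi\|\le C\|\sum_j(T_j+1)\psi\|$. This implies our form bound, because the square root is operator monotone. Part (b) contains their trace-norm corollary, because $\Lambda\ge1$.

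## 3. Three lemmas

By (1), the function $K(x,y)=\varphi(x)v(x-y)\varphi(y)$ lies in $L^2$. The kernels of $\mathbb K_1$ and $2\mathbb K_2$ are projections of $K$. The kernel of $\mathbb K_3$ is that of the map $f\mapsto(q\otimes q)W(\varphi\otimes f)$, which is bounded by (1). Finally, $\mathbb K_4$ acts as $\sum_{i<j}q_iq_jW(x_i,x_j)$, and $W^2\le C(1+h_1)$.

On the $k$-particle sector, each creation or annihilation operator contributes a factor at most $\sqrt{k+2}$. So, for $u$ in that sector,
$$\|\mathbb K_1u\|+\|\mathbb K_2u\|+\|\mathbb K_2^*u\|\le C\|K\|_{L^2}(k+1)\|u\|,\tag{6}$$
$$\|\mathbb K_3u\|+\|\mathbb K_3^*u\|+\|\mathbb K_4u\|\le C(k+1)^2\|\Lambda u\|.\tag{7}$$
The constant in (6) is universal. These operators change $k$ by at most two, so estimates on sectors can be summed at the cost of a constant.

**Lemma 1.** *For all $N\ge2$, we have $\ \frac12\Lambda-C\le\mathbb H\le C\Lambda$.*

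*Proof.* Only the subspace $\{\mathcal N\le N\}$ needs attention. Keep $\varphi$ and $h$ fixed. For a real even function $r$ satisfying (1), define $W[r]$ by (3) with $r$ in place of $v$, and put
$$I[r]=\varepsilon^2U_N\sum_{i<j}W[r](x_i,x_j)\,U_N^*.$$
Then $I[r]$ is linear in $r$ and decomposes as in (4), and $\mathbb H=\mathbb K_0+I[v]$.

*A bound on the interaction.* Suppose that
$$\pm r\le\eta(1-\Delta),\qquad\|\varphi(x)r(x-x')\varphi(x')\|_{L^2}\le\eta.\tag{8}$$
We claim that $\pm I[r]\le C\eta\Lambda$, with $C$ independent of $r$.

For the terms containing $\mathbb K_1$ and $\mathbb K_2$, this follows from (6) and $\mathcal N+1\le C\Lambda$. With $\Psi=U_N^*u$, the terms containing $\mathbb K_3$ and $\mathbb K_4$ have expectation
$$\frac N2\operatorname{Re}\big\langle q_1q_2\Psi,\ W[r](x_1,x_2)\,q_1(q_2+4p_2)\Psi\big\rangle.$$
The first condition in (8) gives $\|r*\varphi^2\|_\infty\le C\eta$, and hence $\pm W[r]\le C\eta(1+h_1)$ by (2). Since $p_2$ and $q_2$ commute with $h_1$, the expectation is bounded in modulus by
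$$C\eta N\langle\Psi,q_1(1+h_1)\Psi\rangle=C\eta\langle u,(\mathcal N+\mathbb K_0)u\rangle.$$
This proves the claim. Taking $r=v$ gives the upper bound of the lemma.

*Smoothing the potential.* Let $r_y=v-v(\cdot-y)$ and $f_y=f(\cdot+y)$. By (1),
$$|\langle f,r_yf\rangle|=|\langle f,vf\rangle-\langle f_y,vf_y\rangle|\le\|f-f_y\|\big(\|vf\|+\|vf_y\|\big)\le C|y|\,\|f\|_{H^1}^2,$$
and
$$\|\varphi(x)r_y(x-x')\varphi(x')\|_{L^2}\le\|K-K(\cdot-y,\cdot)\|_{L^2}+C\|\varphi-\varphi(\cdot-y)\|_{H^1}.$$
The last expression is bounded in $y$ and tends to $0$ as $y\to0$.

Let $G_t$ be the centered Gaussian probability density of width $t$, and put $v_t=v*G_t$. Then $v-v_t=\int r_yG_t(y)\,dy$ satisfies (8) with $\eta\to0$ as $t\to0$. Fix $t$, independently of $N$, so that
$$I[v-v_t]\ge-\tfrac12\Lambda.$$

*The smooth part.* The Fourier transform of $v_t$ is a positive tempered measure times a Gaussian, hence a finite positive measure. So $v_t$ is bounded, continuous and positive definite. With $\sigma=\sum_j\delta_{x_j}-N\varphi^2dx$, we obtain Onsager's inequality
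$$\sum_{i,j=1}^NW[v_t](x_i,x_j)=\iint v_t(x-y)\,d\sigma(x)\,d\sigma(y)\ge0.$$
Each of the $N$ diagonal terms is at most $4\|v_t\|_\infty$. Hence $I[v_t]\ge-4\|v_t\|_\infty$, and the lower bound follows. ∎

In the $N$-body space, the lower bound reads
$$H_N-Ne_{\rm H}\ge\tfrac12\sum_jh_j-C.$$
This is Assumption 3 of [BPS] with a bounded error. Testing it on $f^{\otimes N}$ also shows that the Hartree minimizer is unique up to a phase.

For integers $s\ge0$, put $\|u\|_s=\|(\mathcal N+1)^su\|$. Define the dense subspaces
$$\mathcal S=\{u:\|u\|_s<\infty\text{ for all }s\},\qquad\mathcal D=\Lambda^{-1}\mathcal S\subset\mathcal S.$$

**Lemma 2.** *Each $\mathbb H_j$ is symmetric on $\mathcal D$ and maps $\mathcal D$ into $\mathcal S$, with $\|\mathbb H_ju\|_s\le C_{j,s}\|\Lambda u\|_{s+j+2}$. For $u\in\mathcal D$,*
$$\Big\|\Big(\mathbb H-\sum_{j=0}^M\varepsilon^j\mathbb H_j\Big)u\Big\|\le C_M\,\varepsilon^{M+1}\|\Lambda u\|_{M+3}.$$

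*Proof.* Let $u$ lie in the $k$-particle sector, and put $x=\varepsilon\sqrt{k+1}$. When (4) is applied to $u$, its scalar factors are evaluated at particle numbers between $0$ and $k$. As functions of complex $\varepsilon$, they are holomorphic and bounded by $2$ for $|\varepsilon|<(k+1)^{-1/2}$. Cauchy's estimates, together with (6) and (7), give
$$\|\mathbb H_ju\|\le C(k+1)^{2+j/2}\|\Lambda u\|,$$
with $C$ independent of $j$.

If $x\le\frac12$, then $k\le N$ and (4) applies. Summing the tail of the Taylor series gives
$$\Big\|\Big(\mathbb H-\sum_{j=0}^M\varepsilon^j\mathbb H_j\Big)u\Big\|\le C_M\,x^{M+1}(k+1)^2\|\Lambda u\|.$$
If $x>\frac12$, the same bound holds for $\mathbb Hu$ and for each $\varepsilon^j\mathbb H_ju$ with $j\le M$ separately. Now sum over the sectors. Symmetry of $\mathbb H_j$ is inherited from (4). ∎

Letting $N\to\infty$ in Lemma 1 now gives
$$\tfrac12\Lambda-C\le\mathbb H_0\le C\Lambda\quad\text{on }\mathcal D.$$
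So the Friedrichs extension of $\mathbb H_0$ has form domain $D(\Lambda^{1/2})$ and compact resolvent. Write $R(z)=(z-\mathbb H_0)^{-1}$.

**Lemma 3.** *For every $s$, the operator $(\mathcal N+1)^s\Lambda R(z)(\mathcal N+1)^{-s-1}$ is bounded and holomorphic in $z$ on the resolvent set of $\mathbb H_0$. In particular, $R(z)$ maps $\mathcal S$ into $\mathcal D$.*

*Proof.* Let $\Gamma_\theta=e^{i\theta(\mathcal N+1)}$ for $\theta\in\mathbb R$. Conjugation by $\Gamma_\theta$ fixes $\mathbb K_0$ and $\mathbb K_1$, and multiplies $\mathbb K_2$ by $e^{2i\theta}$. By (6),
$$X(\theta,z)=\Gamma_\theta\Lambda^{-1/2}(z-\mathbb H_0)\Lambda^{-1/2}\Gamma_\theta^*$$
is therefore a polynomial in $z$ and $e^{\pm2i\theta}$ with bounded coefficients. It is invertible, because $z-\mathbb H_0$ maps its form domain isomorphically onto the dual space. Hence
$$Y(\theta,z):=\Gamma_\theta R(z)\Gamma_\theta^*=\Lambda^{-1/2}X(\theta,z)^{-1}\Lambda^{-1/2}$$
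is norm-smooth in $\theta$, and all its derivatives are holomorphic in $z$.

By Stone's theorem, $\|w\|_s<\infty$ exactly when $\theta\mapsto\Gamma_\theta w$ is $C^s$. For such $w$, differentiate $\Gamma_\theta R(z)w=Y(\theta,z)\Gamma_\theta w$ at $\theta=0$:
$$(\mathcal N+1)^sR(z)w=\sum_{r=0}^s\binom sr\big((-i\partial_\theta)^rY\big)(0,z)\,(\mathcal N+1)^{s-r}w.$$
So $(\mathcal N+1)^sR(z)(\mathcal N+1)^{-s}$ is bounded and holomorphic for every $s$.

Finally, if $\|w\|_{s+1}<\infty$, then $u=R(z)w$ satisfies, in the weak sense,
$$\Lambda u=(1+z-\mathbb K_1-\mathbb K_2-\mathbb K_2^*)u-w.$$
By (6), the operator on the right costs one power of $\mathcal N+1$. Thus $u\in D(\Lambda)$, and the lemma follows from the previous paragraph with $s+1$ in place of $s$. ∎

The spectral theorem gives the Laurent series
$$R(z)=\sum_{k\ge0}(E-z)^{k-1}\mathbb O_k,\qquad0<|z-E|<2\rho.\tag{9}$$
By holomorphy, it also converges in each weighted operator norm of Lemma 3, and each $\mathbb O_k$ maps $\mathcal S$ into $\mathcal D$. The space $\mathbb P_0\mathcal S$ is dense in the finite-dimensional range of $\mathbb P_0$, so $\operatorname{Ran}\mathbb P_0\subset\mathcal D$.

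Thus every product in (5) is defined on $\mathcal S$. Each contains a factor $\mathbb O_0$, because its $\nu+1$ indices $k_i$ sum to $\nu$. Since all factors are symmetric, $\mathbb P_\ell$ is a finite sum of operators $|u\rangle\langle u'|$ with $u,u'\in\mathcal D$.

## 4. Proof of the theorem

### Step 1. The spectrum converges

Choose $c$ so that both $\mathbb H+c$ and $\mathbb H_0+c$ are at least $\frac12\Lambda$. Then the self-adjoint operator
$$D_N=(\mathbb H+c)^{-1}-(\mathbb H_0+c)^{-1}$$
satisfies $\|\Lambda^{1/2}D_N\|\le4$. For $w\in\mathcal S$, Lemmas 2 and 3 give
$$D_Nw=(\mathbb H+c)^{-1}(\mathbb H_0-\mathbb H)(\mathbb H_0+c)^{-1}w\to0.$$
So $D_N\to0$ strongly. Since $\Lambda^{-1/2}$ is compact,
$$\|D_N\|^2=\|D_N^2\|\le4\|D_N\Lambda^{-1/2}\|\to0.$$
By the min–max principle, the eigenvalues of $\mathbb H$ converge to those of $\mathbb H_0$, with multiplicity. The block $\{\mathcal N>N\}$ has its spectrum above $gN$, so (a) follows.

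Let $\gamma$ be the circle $|z-E|=\rho$. For large $N$, it stays at distance at least $\rho/2$ from the spectrum of $\mathbb H$. Using $\Lambda\le2(\mathbb H+c)$, we get
$$\mathbb P=\frac1{2\pi i}\oint_\gamma(z-\mathbb H)^{-1}dz,\qquad\sup_{z\in\gamma}\|\Lambda^{1/2}(z-\mathbb H)^{-1}\|\le C.\tag{10}$$

### Step 2. Expansion on a fixed vector

Fix $w\in\mathcal S$. For $z\in\gamma$, define
$$u_0=R(z)w,\qquad u_\ell=R(z)\sum_{j=1}^\ell\mathbb H_ju_{\ell-j}.$$
These vectors do not depend on $N$. By Lemmas 2 and 3 they lie in $\mathcal D$, and each norm $\|\Lambda u_\ell\|_s$ is bounded on $\gamma$. The recursion and Lemma 2 give
$$(z-\mathbb H)\sum_{\ell=0}^M\varepsilon^\ell u_\ell=w-\sum_{\ell=0}^M\varepsilon^\ell\Big(\mathbb H-\sum_{j=0}^{M-\ell}\varepsilon^j\mathbb H_j\Big)u_\ell=w+O(\varepsilon^{M+1}).\tag{11}$$

Explicitly, $u_\ell$ is the sum of the products $R\,\mathbb H_{j_1}R\cdots\mathbb H_{j_\nu}R\,w$ with $|\mathbf j|=\ell$. Insert (9) for each $R$. The term with indices $\mathbf k$ carries the factor $(E-z)^{|\mathbf k|-\nu-1}$, whose residue is $-1$ if $|\mathbf k|=\nu$ and $0$ otherwise. Comparing with (5), we find
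$$\frac1{2\pi i}\oint_\gamma u_\ell\,dz=\mathbb P_\ell w.$$
Now apply $\Lambda^{1/2}(z-\mathbb H)^{-1}$ to (11) and integrate over $\gamma$. By (10),
$$\Big\|\Lambda^{1/2}\Big(\mathbb Pw-\sum_{\ell=0}^M\varepsilon^\ell\mathbb P_\ell w\Big)\Big\|\le C_{w,M}\,\varepsilon^{M+1}.\tag{12}$$

### Step 3. From vectors to the projection

Let $f_1,\dots,f_\delta\in\mathcal D$ be an orthonormal basis of $\operatorname{Ran}\mathbb P_0$. Put $\psi_i=\mathbb Pf_i$ and $G_{ij}=\langle\psi_i,\psi_j\rangle$.

By (12), each $\psi_i$ has an expansion to all orders in the norm $\|\Lambda^{1/2}\cdot\|$, with leading term $f_i$. Hence $G=1+O(\varepsilon)$ has an expansion to all orders. So does $G^{-1}$, by the Neumann series. Since $\mathbb P$ has rank $\delta$, the $\psi_i$ form a basis of its range, and
$$\mathbb P=\sum_{i,j=1}^\delta(G^{-1})_{ij}\,|\psi_i\rangle\langle\psi_j|.$$

Multiply out the expansions, using $\big\||u\rangle\langle u'|\big\|_\Lambda=\|\Lambda^{1/2}u\|\,\|\Lambda^{1/2}u'\|$. This gives
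$$\Big\|\mathbb P-\sum_{\ell=0}^M\varepsilon^\ell X_\ell\Big\|_\Lambda\le C\varepsilon^{M+1}$$
for some finite-rank operators $X_\ell$ independent of $N$. The coefficients of an asymptotic expansion are unique, so (12) forces $X_\ell w=\mathbb P_\ell w$ for all $w\in\mathcal S$. Thus $X_\ell=\mathbb P_\ell$, which proves (b).

Taking traces in (b) and using $\operatorname{Tr}\mathbb P=\delta=\operatorname{Tr}\mathbb P_0$, we also get
$$\operatorname{Tr}\mathbb P_\ell=0\qquad(\ell\ge1).\tag{13}$$

### Step 4. Observables gain one power of $\varepsilon$

Let $\bar A=\langle\varphi^{\otimes m},A\varphi^{\otimes m}\rangle$. We claim that
$$\pm(\mathbb A_N-\bar A)\le C\varepsilon\Lambda.\tag{14}$$
On $\{\mathcal N>N\}$ this holds because $\mathbb A_N=0$ and $\Lambda\ge gN$.

For $u\in\{\mathcal N\le N\}$, put $\Psi=U_N^*u$ and
$$B=A_{1\dots m}-\bar A,\qquad\Pi=p_1\cdots p_m,\qquad L=h_1+\dots+h_m.$$
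Then $\pm B\le C(1+L)$ and $\Pi B\Pi=0$. Also, $\Pi$ commutes with $L$, and $(1+L)(1-\Pi)\le CL$ by (2). Therefore
$$\begin{aligned}
|\langle\Psi,B\Psi\rangle|&=\big|\langle(1-\Pi)\Psi,B\Psi\rangle+\langle\Pi\Psi,B(1-\Pi)\Psi\rangle\big|\\
&\le C\langle\Psi,L\Psi\rangle^{1/2}\langle\Psi,(1+L)\Psi\rangle^{1/2}.
\end{aligned}$$
By the symmetry of $\Psi$, the left side equals $|\langle u,(\mathbb A_N-\bar A)u\rangle|$, and $\langle\Psi,L\Psi\rangle=\frac mN\langle u,\mathbb K_0u\rangle$. This proves (14).

The remainder $X=\mathbb P-\sum_{\ell=0}^M\varepsilon^\ell\mathbb P_\ell$ has trace zero by (13). Hence (14) and (b) give
$$|\operatorname{Tr}\mathbb A_NX|=|\operatorname{Tr}(\mathbb A_N-\bar A)X|\le C\varepsilon\|X\|_\Lambda\le C\varepsilon^{M+2}.$$
Since $\operatorname{Tr}\mathbb A_N\mathbb P=\operatorname{Tr}\mathcal A_NP_N$, this is (c). ∎

## 5. Energies and eigenfunctions

The next two statements are Theorems 2 and 3 of [BPS], now under (A1) and (A2) alone.

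**Corollary 1.** *For every $M$,*
$$\operatorname{Tr}H_NP_N=\delta(Ne_{\rm H}+E)+\sum_{\ell=1}^M\varepsilon^{2\ell}e_{2\ell}+O(\varepsilon^{2M+2}),$$
*where*
$$e_\ell=\sum_{\nu=1}^\ell\ \sum_{\substack{\mathbf j\in\mathbb N^\nu\\|\mathbf j|=\ell}}\ \sum_{\substack{\mathbf m\in\mathbb N_0^{\nu-1}\\|\mathbf m|=\nu-1}}\frac{\operatorname{Tr}\,\mathbb P_0\mathbb H_{j_1}\mathbb O_{m_1}\cdots\mathbb O_{m_{\nu-1}}\mathbb H_{j_\nu}}{1+\#\{i:m_i=0\}}.\tag{15}$$

*Proof.* By Lemma 1, $\pm(\mathbb H-E)\le C\Lambda$. So (b) and Lemma 2 expand $\operatorname{Tr}(\mathbb H-E)\mathbb P$ to all orders. The constant term vanishes, and the coefficient of $\varepsilon^\ell$ is
$$\operatorname{Tr}(\mathbb H_0-E)\mathbb P_\ell+\sum_{j=1}^\ell\operatorname{Tr}\mathbb H_j\mathbb P_{\ell-j}.\tag{16}$$

For $\mathbf j\in\mathbb N^\nu$ and $\mathbf k\in\mathbb N_0^\nu$ with $|\mathbf j|=\ell$ and $|\mathbf k|=\nu-1$, put
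$$\tau=\operatorname{Tr}\,\mathbb O_{k_1}\mathbb H_{j_1}\cdots\mathbb O_{k_\nu}\mathbb H_{j_\nu}.$$
Below, $\sum$ runs over all such $\nu,\mathbf j,\mathbf k$. The factors $\mathbb O_k\mathbb H_j$ map $\mathcal D$ into itself, and at least one has finite rank. So $\tau$ is invariant under simultaneous cyclic shifts of $\mathbf j$ and $\mathbf k$.

By (5), the second term of (16) is $-\sum\tau$. For the first term, note that $\mathbb O_r(\mathbb H_0-E)\mathbb O_s$ equals $-\mathbb O_{r+s-1}$ if $r,s\ge1$, and vanishes otherwise. There are $k$ pairs $r,s\ge1$ with $r+s-1=k$, so the first term is $\sum k_1\tau$. Thus (16) equals $\sum(k_1-1)\tau$.

The two weights
$$k_1-1\qquad\text{and}\qquad-\frac{\mathbf 1_{\{k_1=0\}}}{\#\{i:k_i=0\}}$$
both have cyclic average $-1/\nu$. We may therefore replace the first by the second, which gives (15).

Finally, conjugation by $(-1)^{\mathcal N}$ fixes $\mathbb O_k$ and multiplies $\mathbb H_j$ by $(-1)^j$. Hence $e_\ell=0$ for odd $\ell$. ∎

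**Corollary 2.** *Let $\delta=1$, and let $\chi_0$ be a unit vector in $\operatorname{Ran}\mathbb P_0$. For large $N$, let $\Psi_N$ be the unit vector in $\operatorname{Ran}P_N$ with $\langle\chi_0,U_N\Psi_N\rangle>0$. Put $\tilde\chi_0=\chi_0$ and $\alpha_0=1$. For $\ell\ge1$, define $\tilde\chi_\ell$, and recursively $\alpha_\ell$, by*
$$\tilde\chi_\ell=\sum_{\nu=1}^\ell\sum_{\substack{\mathbf j\in\mathbb N^\nu\\|\mathbf j|=\ell}}\mathbb P_{j_1}\cdots\mathbb P_{j_\nu}\chi_0,\qquad\sum_{\substack{\mathbf j\in\mathbb N_0^4\\|\mathbf j|=\ell}}\alpha_{j_1}\alpha_{j_2}\langle\tilde\chi_{j_3},\tilde\chi_{j_4}\rangle=0.$$
*Then $\alpha_\ell=0$ for odd $\ell$, and*
$$\Big\|\Psi_N-\sum_{j+\ell\le M}\varepsilon^{j+\ell}\alpha_j\,U_N^*\tilde\chi_\ell\Big\|\le C\varepsilon^{M+1}.$$

*Proof.* The vector $\tilde\chi=\mathbb P\chi_0/\langle\chi_0,\mathbb P\chi_0\rangle$ satisfies $\mathbb P\tilde\chi=\tilde\chi$ and $\mathbb P_0\tilde\chi=\chi_0$. Hence
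$$\tilde\chi=\big(1-(\mathbb P-\mathbb P_0)\big)^{-1}\chi_0.$$
By (b) and the Neumann series, $\tilde\chi$ has the expansion $\sum\varepsilon^\ell\tilde\chi_\ell$.

Now $U_N\Psi_N=\alpha\tilde\chi$ with $\alpha=\|\tilde\chi\|^{-1}$. So $\alpha$ also has an expansion, and comparing coefficients in $\alpha^2\|\tilde\chi\|^2=1$ gives the stated recursion. Multiply the two expansions and apply $U_N^*$.

Since $\delta=1$, the vector $\chi_0$ has definite parity under $(-1)^{\mathcal N}$, and the parity of $\tilde\chi_\ell$ differs from it by $(-1)^\ell$. So the expansions of $\|\tilde\chi\|^2$ and $\alpha$ contain only even powers. ∎

## References

[B] L. Boßmann, *Low-energy spectrum and dynamics of the weakly interacting Bose gas*, J. Math. Phys. 63 (2022), 061102.

[BLMP] L. Boßmann, N. Leopold, D. Mitrouskas, S. Petrat, *Asymptotic analysis of the weakly interacting Bose gas: A collection of recent results and applications*, arXiv:2304.12910.

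[BM] M. Brooks, D. Mitrouskas, *Asymptotic series for low-energy excitations of the Fröhlich polaron at strong coupling*, arXiv:2306.16373.

[BPS] L. Boßmann, S. Petrat, R. Seiringer, *Asymptotic expansion of low-energy excitations for weakly interacting bosons*, Forum Math. Sigma 9 (2021), e28; arXiv:2006.09825.

[CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.

[GS] P. Grech, R. Seiringer, *The excitation spectrum for weakly interacting bosons in a trap*, Comm. Math. Phys. 322 (2013), 559–591.

[HP] W. Hunziker, C.-A. Pillet, *Degenerate asymptotic perturbation theory*, Comm. Math. Phys. 90 (1983), 219–233.

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[LNSS] M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, *Bogoliubov spectrum of interacting Bose gases*, Comm. Pure Appl. Math. 68 (2015), 413–471.

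[MP] D. Mitrouskas, P. Pickl, *Exponential decay of the number of excitations in the weakly interacting Bose gas*, arXiv:2307.11062.

[NN] P. T. Nam, M. Napiórkowski, *Two-term expansion of the ground state one-body density matrix of a mean-field Bose gas*, arXiv:2010.03595.

[P] A. Pizzo, *Bose particles in a box III. A convergent expansion of the ground state of the Hamiltonian in the mean field limiting regime*, arXiv:1511.07026.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[S] R. Seiringer, *The excitation spectrum for weakly interacting bosons*, Comm. Math. Phys. 306 (2011), 565–578.
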